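\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GFFp}{\mathcal{G}^{\Omega}}

\begin{document}

\title{Nested Wishart Matrices and the Gaussian Free Field: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitriu and Paquette proved that the height function of the Wishart matrices
built from the corners of one random array converges to the Gaussian free
field, for entries with $4+\epsilon$ moments and planar test functions of
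Sobolev regularity. We give a short proof under the same hypotheses. If the
corner grows by one row or column at a time while the spectral parameter moves
along an explicit curve, then the centered log-determinant is a martingale up
to a negligible error, and its bracket converges to the covariance of the free
field. The same rank-one identity gives the variance bound needed for general
test functions. The proof requires no counting of walks, no truncation, and no
control of the largest eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sample covariance matrices have been studied since the work of Wishart
\cite{Wishart}, and the global behavior of their spectra is well understood.
The eigenvalues of a large matrix $W$ of this kind follow the
Mar\v{c}enko--Pastur law \cite{MP}. For smooth $f$, the \emph{centered linear
statistic}
\[
X_f^W := \tr f(W)-\E\tr f(W)
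\]
is of order one and asymptotically normal \cite{Jonsson,BS04,Shcherbina}.

A matrix and its submatrices, taken together, produce a two-dimensional limit.
Borodin \cite{Borodin} identified it as the Gaussian free field for Wigner
matrices, and Borodin and Gorin \cite{BG} did so for $\beta$-Jacobi ensembles.
Dumitriu and Paquette \cite{DP} treated Wishart matrices, with test functions
that depend on both coordinates. Their proof truncates the entries, computes
the covariance of traces by enumerating walks with Narayana generating
functions, and obtains Wick's formula from a second enumeration. It then passes
to general test functions by concentration of the operator norm and a variance
bound of Shcherbina \cite{Shcherbina}.

Kargin \cite{Kargin} obtained the covariance for polynomials from
non-backtracking walks, assuming that all moments are finite. The later
extensions \cite{KZ,Raposo} also count walks. Analytic methods have been
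applied to submatrices of Wigner matrices \cite{LRS} and to covariance matrices
with a growing number of samples \cite{DD}. Our purpose is to prove the main
theorem of \cite{DP}, including the variance bound, from the formula for the
determinant of a rank-one perturbation. We keep the hypothesis of that theorem.

\begin{assumption}
\label{a:4e}
The variables $Z_{i,j}$, $i,j\ge1$, are real and independent, and for some
$\epsilon>0$,
\[
\E Z_{i,j}=0,\qquad \E Z_{i,j}^2=1,\qquad \E Z_{i,j}^4=3,\qquad
\sup_{i,j}\E|Z_{i,j}|^{4+\epsilon}<\infty .
\]
\end{assumption}

This assumption is in force throughout. Let $B_{m,n}$ be the upper left
$m\times n$ corner of the array, let $L$ be a large parameter, and fix
$\mu,\nu>0$. We set
\[
W_{m,n}:=B_{m,n}^TB_{m,n}/L,\qquad W(y):=W_{[y\mu L],[y\nu L]}\quad(y\ge0).
\]

\subsection{The Height Function}

For $W=W_{m,n}$, let $N^W(x)$ count the eigenvalues in $[x,\infty)$, and put
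$H^W:=N^W-\E N^W$. This function is bounded and integrable, and it vanishes for
$x\le0$. If $f$ is Lipschitz on $[0,\infty)$, then
$\tr f(W)=nf(0)+\int_0^\infty f'N^W dx$, and so
\begin{equation}
\label{eq:parts}
X_f^W=\int_0^\infty f'(x)H^W(x)\,dx .
\end{equation}
The \emph{height function} is $H(x,y):=H^{W(y)}(x)$.

The Mar\v{c}enko--Pastur supports of the matrices $W(y)$ fill a wedge in the
$(x,y)$-plane. As in \cite{DP}, we parametrize it by the upper half-plane
$\HH$:
\[
\Omega^{-1}(ye^{i\theta}):=\bigl(y(\mu+\nu)+2y\sqrt{\mu\nu}\cos\theta,\;y\bigr).
\]
The zero-boundary Gaussian free field $\mathcal G$ on $\HH$ is the centered
Gaussian field with covariance kernel
\[
K(z,z'):=\frac1{2\pi}\log\left|\frac{z-\overline{z'}}{z-z'}\right| .
\]
We write $\GFFp$ for its pullback to the wedge.

\subsection{Planar test functions}

Fix a compactly supported probability measure $\rho$ on $[0,\infty)$. With
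$\hat\phi(k)=\frac1{2\pi}\int e^{-ikx}\phi(x)\,dx$, define
\[
\|\phi\|_r^2:=\int_\R(1+k^2)^r|\hat\phi(k)|^2\,dk,\qquad
\|\psi\|_{r,\rho}^2:=\int\|\psi(\cdot,y)\|_r^2\,d\rho(y).
\]
Let $\mathscr H_{r,\rho}$ be the Hilbert space of real Borel functions
$\psi(x,y)$ with $\|\psi\|_{r,\rho}<\infty$. For $r>\frac12$ we have
$\sup|\phi|\le C_r\|\phi\|_r$, and we use representatives that are continuous
in $x$. The statistics of interest are
\[
\langle\psi\rho,H\rangle:=\iint\psi(x,y)H(x,y)\,dx\,d\rho(y),\qquad
X_{f\rho}:=\int X^{W(y)}_{f(\cdot,y)}\,d\rho(y).
\]
By \eqref{eq:parts}, $X_{f\rho}=\langle(\partial_xf)\rho,H\rangle$.

Following the normalization of \cite[Proposition 1.7]{DP}, let
$dM(ye^{i\theta}):=y\sin\theta\,d\theta\,d\rho(y)$, and let
$\langle\psi\rho,\GFFp\rangle$ be the pairing of $\mathcal G$ with the measure
$(\psi\circ\Omega^{-1})\,dM$. Put
\begin{equation}
\label{eq:V}
V(\psi):=\frac{8\mu\nu}{\pi}\Var\langle\psi\rho,\GFFp\rangle
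=\frac{8\mu\nu}{\pi}\iint_{\HH^2}\psi(\Omega^{-1}z)\,\psi(\Omega^{-1}z')\,
K(z,z')\,dM(z)\,dM(z').
\end{equation}

\begin{theorem}[{Dumitriu and Paquette \cite[Theorem 1.5]{DP}}]
\label{thm:main}
If $\|\psi\|_{r,\rho}<\infty$ for some $r>\frac12$, then as $L\to\infty$,
$\langle\psi\rho,H\rangle$ converges in distribution to a centered normal
variable of variance $V(\psi)$. In particular, if $\|f\|_{s,\rho}<\infty$ for
some $s>\frac32$, then $X_{f\rho}$ converges in distribution to a centered
normal variable of variance $V(\partial_xf)$.
\end{theorem}

\begin{remark}
\label{rem:statement}
The statement printed in \cite{DP} equates $\langle\psi\rho,H\rangle$ with
$X_{(\partial_x\psi)\rho}$, which puts the derivative on the wrong side of
\eqref{eq:parts}. What is proved in \cite[Section 4]{DP} is the assertion about
$X_{f\rho}$ above. Remark~\ref{rem:growth} covers the other possible reading,
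in which the statistic is $\langle\psi\rho,H\rangle$ and the norm is imposed on
$\partial_x\psi$. The paper \cite{DP} also has a proposition on polynomial
statistics of submatrices that are not nested. We neither use it nor reprove
it.
\end{remark}

\subsection{Outline of proof for Theorem \ref{thm:main}}

As in \cite{DP,Shcherbina}, a variance bound reduces the theorem to a dense
class of test functions.

\begin{proposition}
\label{prop:var}
For every $r>\frac12$ there is a constant $C_r$ such that, for all $m,n,L$ and
$\phi$,
\[
\E\Bigl(\int\phi(x)H^{W_{m,n}}(x)\,dx\Bigr)^2\le C_r\,\frac{mn}{L^2}\,\|\phi\|_r^2 .
\]
\end{proposition}

Our dense class comes from logarithms. Fix $\kappa>0$ with
$y\mu,y\nu\le\kappa$ for all $y\in\supp\rho$. For $p,q\in[0,\kappa]$ and
$v,w\ge v_0:=2\kappa+1$, define
\[
\tau_v(p,q):=\frac{(v-p)(v-q)}{v},\qquad
\Gamma_{v,w}(p,q):=-2\log\Bigl(1-\frac{pq}{vw}\Bigr).
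\]
Note that $\tau_v\ge1$ and $pq/(vw)\le\frac14$. Let
\[
Y_{m,n}(v):=\log\det\bigl(W_{m,n}+\tau_v(\tfrac mL,\tfrac nL)\bigr)
-\E\log\det\bigl(W_{m,n}+\tau_v(\tfrac mL,\tfrac nL)\bigr).
\]
A new row increases the determinant, and the accompanying decrease of $\tau_v$
reduces it. The function $\tau_v$ is chosen so that the fluctuations of the old
matrix cancel, to first order, between these two effects. What remains is a
martingale difference.

To state this, set $\delta:=\min(\epsilon/4,1/2)$. For $a=1,2$, we write
$O_a(t)$ for a random variable $\mathcal E$ with
$(\E|\mathcal E|^a)^{1/a}\le Ct$, and $O(t)$ denotes a deterministic bound.
Constants are uniform in $L$, in $m,n\le\kappa L$, and in $v,w$ from a bounded
subset of $[v_0,\infty)$.

\begin{proposition}
\label{prop:step}
Let $(m',n')$ be $(m+1,n)$ or $(m,n+1)$, with $m',n'\le\kappa L$, and let $\E'$
denote expectation given $B_{m,n}$. Then
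\[
Y_{m',n'}(v)-Y_{m,n}(v)=d(v)+O_1(L^{-1-\delta}),
\]
where the $d(v)$ are functions of $B_{m',n'}$ such that $\E'd(v)=0$,
$\E|d(v)|^{2+2\delta}=O(L^{-1-\delta})$, and
\[
\E'\bigl[d(v)d(w)\bigr]
=\Gamma_{v,w}(\tfrac{m'}L,\tfrac{n'}L)-\Gamma_{v,w}(\tfrac mL,\tfrac nL)
+O_1(L^{-1-\delta}).
\]
\end{proposition}

For $y\in\supp\rho$, put $\psi_v(x,y):=1/(x+\tau_v(y\mu,y\nu))$. Summing
Proposition~\ref{prop:step} over the steps of a growing corner gives the
following.

\begin{proposition}
\label{prop:clt}
The conclusion of Theorem~\ref{thm:main} holds for every $\psi$ that, for
$x\ge0$ and $y\in\supp\rho$, is a finite sum
\begin{equation}
\label{eq:class}
\psi(x,y)=\sum_j\chi_j(y)\,\psi_{v_j}(x,y)
\end{equation}
with $v_j\ge v_0$ and bounded Borel functions $\chi_j$.
\end{proposition}

Several ideas here have earlier sources. Proposition~\ref{prop:var} is a form
of Shcherbina's bound. The row-by-row estimate and the averaging of Poisson
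kernels in its proof follow \cite{Shcherbina}, where the idea of the latter is
credited to Johansson \cite{Johansson}. We apply them to the argument of the
determinant instead of the trace of the resolvent, which leads to an integral
that can be evaluated exactly. Martingale expansions through rank-one updates
are classical \cite{Girko,BS04}. Moving the spectral parameter to cancel a
drift is the method of characteristics. It is used for Dyson Brownian motion in
\cite{HL}, and Huang \cite{Huang} and Gorin and Huang \cite{GH} use it to
derive free field fluctuations for particle systems with explicit transition
probabilities. We apply it to the growth of the matrix itself, on the negative
real axis, where all resolvents are bounded and positive.

Section~\ref{sec:var} proves Proposition~\ref{prop:var}.
Section~\ref{sec:cov} proves Proposition~\ref{prop:step} and identifies
$\Gamma$ with the covariance of the free field. Section~\ref{sec:clt} proves
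Proposition~\ref{prop:clt}, and Section~\ref{sec:ext} deduces the theorem.

\subsection*{Standard tools}

Besides linear algebra, we use three general facts.

\smallskip
\emph{Quadratic forms.} Let $u=L^{-1/2}(Z_{i,1},\dots,Z_{i,n})^T$. For a
deterministic complex matrix $A=A^T$, let $\Delta(A):=u^TAu-\frac1L\tr A$.
Expanding and using $\E Z_{i,j}^4=3$ gives
\begin{equation}
\label{eq:quad}
\E\Delta(A)=0,\qquad \E\bigl[\Delta(A)\Delta(A')\bigr]=2L^{-2}\tr(AA').
\end{equation}
For real $A$, Whittle's inequality (\cite{Whittle}; see also
\cite[Lemma B.26]{BSbook}) states that
\begin{equation}
\label{eq:whittle}
\E|\Delta(A)|^{2+2\delta}\le C\,(L^{-2}\tr A^2)^{1+\delta},
\end{equation}
where $C$ depends only on $\delta$ and $\sup_{i,j}\E|Z_{i,j}|^{4+4\delta}$.

\smallskip
\emph{The Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $F$ and $F_i$
are square integrable functions of independent vectors $u_1,\dots,u_m$, and
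$F_i$ does not depend on $u_i$, then $\Var F\le\sum_i\E(F-F_i)^2$.

\smallskip
\emph{The martingale central limit theorem} \cite[Theorem 35.12]{Billingsley}.
For each $L$, let $(D_k,\mathcal F_k)$ be a finite sequence of martingale
differences. If $\sum_k\E|D_k|^{2+2\delta}\to0$ and
$\sum_k\E[D_k^2\,|\,\mathcal F_{k-1}]$ converges in mean to a constant
$\sigma^2$, then $\sum_kD_k$ converges in distribution to $N(0,\sigma^2)$.
(For $\sigma=0$ this is Chebyshev's inequality.)

\section{Variance Bound}
\label{sec:var}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
We may assume $m,n\ge1$. Write $W=W_{m,n}=\sum_{i=1}^mu_iu_i^T$, where the
$u_i^T$ are the rows of $B_{m,n}/\sqrt L$, and let $W_i:=W-u_iu_i^T$. Let
$P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. For
$z=x+\mathrm i\eta\in\HH$,
\[
\pi\,(P_\eta*N^W)(x)=\sum_\lambda\arg(z-\lambda),
\]
where the sum is over the eigenvalues of $W$ and $\arg$ takes values in
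$[0,\pi]$. Hence $\pi P_\eta*(N^W-N^{W_i})(x)$ is an argument of
\[
A_i:=\frac{\det(W-z)}{\det(W_i-z)}=1+u_i^T(W_i-z)^{-1}u_i .
\]
By interlacing, $0\le N^W-N^{W_i}\le1$. This argument therefore lies in
$[0,\pi]$, and so it equals $\arg A_i$.

Let $a_i=a_i(z):=1+\frac1L\tr(W_i-z)^{-1}\in\HH$. By \eqref{eq:quad},
\[
\E\bigl[|A_i-a_i|^2\,\big|\,W_i\bigr]
=\frac2{L^2}\tr\bigl[(W_i-z)^{-1}(W_i-\bar z)^{-1}\bigr]=\frac{2\,\Im a_i}{L\eta}.
\]
If $\vartheta=|\arg A_i-\arg a_i|$, the distance from $a_i$ to the ray through
$A_i$ is $|a_i|\sin\min(\vartheta,\frac\pi2)\ge|a_i|\vartheta/\pi$. Thus
$\vartheta/\pi\le|A_i-a_i|/|a_i|$. The Efron--Stein inequality with
$F_i=(P_\eta*N^{W_i})(x)+\frac1\pi\arg a_i$ now gives
\[
\E\,(P_\eta*H^W)(x)^2\le\frac2{L\eta}\sum_{i=1}^m\E\,\frac{\Im a_i}{|a_i|^2}
=\frac2{L\eta}\sum_{i=1}^m\E\,\Im\Bigl(1-\frac1{a_i(z)}\Bigr).
\]

The function $1-1/a_i(z)+n/(Lz)$ is holomorphic in $\HH$ and is $O(|z|^{-2})$
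at infinity, so its integral over the line $\Im z=\eta$ vanishes. Therefore
$\int_\R\Im(1-1/a_i)\,dx=\pi n/L$. Integrating the last display in $x$ and
applying Plancherel's theorem, we obtain
\[
\int_\R e^{-2\eta|k|}\,\E\bigl|\widehat{H^W}(k)\bigr|^2\,dk\le\frac{mn}{L^2\eta}.
\]
Multiply by $e^{-2\eta}\eta^{2r-1}$ and integrate over $\eta>0$. The weight on
the left becomes a constant multiple of $(1+|k|)^{-2r}$, and the integral on
the right converges because $r>\frac12$. Hence
$\E\|H^W\|_{-r}^2\le C_r\,mn/L^2$. The proposition follows from
$|\int\phi H^W dx|\le2\pi\|\phi\|_r\|H^W\|_{-r}$.
\end{proof}

\section{Covariance Calculation}
\label{sec:cov}

In this section $W=W_{m,n}$, $p=m/L$ and $q=n/L$. Let
$R_v:=(W+\tau_v(p,q))^{-1}$, so that $0\le R_v\le1$. We first record the
Mar\v{c}enko--Pastur law with a rate, by the usual self-consistent equation.

\begin{lemma}
\label{lem:mp}
We have
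\[
\frac1L\tr R_v=\frac q{v-q}+O_2(L^{-1}),\qquad
\frac1L\tr(R_vR_w)=\frac v{v-q}\cdot\frac w{w-q}\cdot\frac q{vw-pq}+O_2(L^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_v(p,q)$ and $g=\frac1L\tr R_v$. By \eqref{eq:parts} and
Proposition~\ref{prop:var}, with $r=1$ and $\phi=(|x|+\tau)^{-2}$, we have
$g=\E g+O_2(L^{-1})$.

Take $u_i$ and $W_i$ as in Section~\ref{sec:var}, and let
$Q_i:=u_i^T(W_i+\tau)^{-1}u_i\ge0$. The Sherman--Morrison formula gives
$u_i^TR_vu_i=Q_i/(1+Q_i)$ and $0\le\tr(W_i+\tau)^{-1}-\tr R_v\le1$. By the
first of these, the trace of the identity $(W+\tau)R_v=1$ reads
\[
q=\tau g+\frac1L\sum_{i=1}^m\frac{Q_i}{1+Q_i}.
\]
By the second and \eqref{eq:quad}, $\E Q_i=\E g+O(L^{-1})$ and
$\E(Q_i-\E g)^2=O(L^{-1})$. Taking expectations and applying Taylor's formula
to $t/(1+t)$ at $t=\E g$, we get
\[
q=\Phi(\E g)+O(L^{-1}),\qquad\text{where}\quad\Phi(t):=\tau t+\frac{pt}{1+t}.
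\]
Since $\Phi'\ge1$ on $[0,\infty)$ and $\Phi(q/(v-q))=q$, the first claim
follows.

If $|v-w|\ge L^{-1/2}$, the second claim follows from the first and from
\[
R_v-R_w=(\tau_w-\tau_v)R_vR_w,\qquad
\tau_w-\tau_v=(w-v)\Bigl(1-\frac{pq}{vw}\Bigr).
\]
Otherwise replace $w$ by $v+L^{-1/2}$, which changes both sides by
$O(L^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The matrices $B^TB$ and $BB^T$ have the same nonzero eigenvalues, hence the
same centered linear statistics, and $\tau_v$ and $\Gamma_{v,w}$ are symmetric
in $(p,q)$. By transposing the array, we may therefore assume that a row is
added. Then $W_{m+1,n}=W+uu^T$, with $u$ independent of $B_{m,n}$, and
\[
\tau_v(p+\tfrac1L,q)=\tau_v(p,q)-\frac\alpha L,\qquad\text{where}\quad
\alpha:=1-\frac qv .
\]
Let $S_v:=(W+\tau_v(p+\frac1L,q))^{-1}$. We have $0\le S_v\le1$ and
$\|S_v-R_v\|_{\mathrm{op}}\le1/L$, so Lemma~\ref{lem:mp} holds with $S$ in
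place of $R$. Define
\[
g_v:=\frac1L\tr S_v,\qquad \xi_v:=\frac{u^TS_vu-g_v}{1+g_v},\qquad
\ell_v:=\log(1+\xi_v),\qquad d(v):=\ell_v-\E'\ell_v .
\]
Before centering, the increment of the log-determinant is
\begin{equation}
\label{eq:incr}
\log(1+u^TS_vu)-\log\det\Bigl(1+\frac\alpha LS_v\Bigr)
=\ell_v+\bigl[\log(1+g_v)-\alpha g_v\bigr]
+\frac{\alpha^2}{2L^2}\tr S_v^2+O(L^{-2}).
\end{equation}
This is where the choice of $\tau_v$ matters. The function
$\log(1+t)-\alpha t$ has its critical point at $t=q/(v-q)$, and
Lemma~\ref{lem:mp} places $g_v$ within $O_2(L^{-1})$ of that point. The second
derivative is bounded on $[0,\infty)$, so the expression in square brackets is
deterministic up to $O_1(L^{-2})$. By the same lemma, the term after it is
deterministic up to $O_1(L^{-3/2})$.

It remains to study $\ell_v$. From \eqref{eq:quad}, \eqref{eq:whittle} and
Lemma~\ref{lem:mp} we have $\E'\xi_v=0$,
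$\E'|\xi_v|^{2+2\delta}=O(L^{-1-\delta})$, and
\begin{equation}
\label{eq:bracket}
\E'[\xi_v\xi_w]=\frac{2\tr(S_vS_w)}{L^2(1+g_v)(1+g_w)}
=\frac1L\cdot\frac{2q}{vw-pq}+O_1(L^{-3/2}).
\end{equation}
Since $1+\xi_v\ge1/(1+\kappa)$ and $2\delta\le1$,
\[
|\ell_v|\le C|\xi_v|,\qquad |\ell_v-\xi_v|\le C|\xi_v|^{1+2\delta},\qquad
|\ell_v-\xi_v+\tfrac12\xi_v^2|\le C|\xi_v|^{2+2\delta}.
\]
The first inequality gives the moment bound on $d(v)$. The third gives
$\E'\ell_v=-\frac12\E'\xi_v^2+O(L^{-1-\delta})$. By \eqref{eq:bracket}, this is
$O(L^{-1})$ and is deterministic up to $O_1(L^{-1-\delta})$. So
\eqref{eq:incr} is the sum of $d(v)$, a deterministic number, and
$O_1(L^{-1-\delta})$. Subtracting its mean gives the asserted decomposition.

Finally, the first two inequalities and $\E'\ell_v=O(L^{-1})$ yield
\[
\E'[d(v)d(w)]=\E'[\xi_v\xi_w]+O(L^{-1-\delta}).
\]
As $\partial_p\Gamma_{v,w}=2q/(vw-pq)$ and $\partial_p^2\Gamma_{v,w}$ is
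bounded, the covariance formula follows from \eqref{eq:bracket}.
\end{proof}

We now check that $\Gamma$ is the covariance of the free field.

\begin{lemma}
\label{lem:gff}
Let $0<y\le y'$ lie in $\supp\rho$, and write $z=ye^{i\theta}$ and
$z'=y'e^{i\theta'}$. Then
\[
\frac{8\mu\nu}\pi\int_0^\pi\!\!\int_0^\pi
\psi_v(\Omega^{-1}z)\,\psi_w(\Omega^{-1}z')\,K(z,z')\,
yy'\sin\theta\sin\theta'\,d\theta\,d\theta'=\Gamma_{v,w}(y\mu,y\nu).
\]
Moreover, $V$ is continuous on $\mathscr H_{r,\rho}$ for every $r>\frac12$.
\end{lemma}

\begin{proof}
Put $c=y\sqrt{\mu\nu}$ and $c'=y'\sqrt{\mu\nu}$. The power series of the
logarithm gives the familiar expansion
\begin{equation}
\label{eq:K}
K(z,z')=\frac1\pi\sum_{k\ge1}\frac1k\Bigl(\frac c{c'}\Bigr)^k\sin k\theta\,\sin k\theta',
\end{equation}
which converges in mean square on $[0,\pi]^2$, also when $y=y'$. The geometric
series gives
\[
2c\sin\theta\;\psi_v(\Omega^{-1}z)=\frac{2c\sin\theta}{v+2c\cos\theta+c^2/v}
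=-2\sum_{k\ge1}\Bigl(-\frac cv\Bigr)^k\sin k\theta .
\]
By orthogonality of the sines, the left side in the lemma equals
\[
\frac2\pi\cdot\frac1\pi\sum_{k\ge1}\frac1k\Bigl(\frac c{c'}\Bigr)^k
\pi^2\Bigl(\frac{cc'}{vw}\Bigr)^k=-2\log\Bigl(1-\frac{c^2}{vw}\Bigr)
=\Gamma_{v,w}(y\mu,y\nu).
\]
By \eqref{eq:K}, $\iint|K|\,d\theta\,d\theta'$ is bounded uniformly in $y,y'$.
Together with $\sup|\phi|\le C_r\|\phi\|_r$, this shows that the bilinear form
underlying \eqref{eq:V} is bounded on $\mathscr H_{r,\rho}$.
\end{proof}

\section{Logarithmic CLTs}
\label{sec:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Both coordinates of $([y\mu L],[y\nu L])$ are nondecreasing in $y$. For
$y\in\supp\rho$, these points therefore lie on a single lattice path
$(m_k,n_k)$ in $[0,\kappa L]^2$ that starts at $(0,0)$ and increases one
coordinate by $1$ at each step. The path has at most $2\kappa L$ steps, and it
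reaches the point belonging to $y$ at step $k(y):=[y\mu L]+[y\nu L]$. Let
$\mathcal F_k$ be generated by $B_{m_k,n_k}$, and let $d_k(v)$ be the
martingale difference that Proposition~\ref{prop:step} assigns to the $k$th
step.

Changing $\tau\ge1$ by $O(L^{-1})$ changes $(|x|+\tau)^{-1}$ by $O(L^{-1})$ in
the Sobolev norm $\|\cdot\|_1$. Hence, by \eqref{eq:parts} and
Propositions~\ref{prop:var} and~\ref{prop:step}, uniformly in $y\in\supp\rho$,
\[
\int_0^\infty\psi_v(x,y)H(x,y)\,dx
=Y_{[y\mu L],[y\nu L]}(v)+O_1(L^{-1})
=\sum_{k\le k(y)}d_k(v)+O_1(L^{-\delta}).
\]
For $\psi$ of the form \eqref{eq:class}, it follows that
\[
\langle\psi\rho,H\rangle=\sum_kD_k+O_1(L^{-\delta}),\qquad\text{where}\quad
D_k:=\sum_jd_k(v_j)\int_{\{y\,:\,k(y)\ge k\}}\chi_j\,d\rho .
\]
The $D_k$ are martingale differences, and
$\sum_k\E|D_k|^{2+2\delta}=O(L^{-\delta})$. Their conditional variances
telescope: with $t=\min(y,y')$,
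\begin{align*}
\sum_k\E[D_k^2\,|\,\mathcal F_{k-1}]
&=\sum_{i,j}\iint\chi_i(y)\chi_j(y')\sum_{k\le k(t)}
\E\bigl[d_k(v_i)d_k(v_j)\,\big|\,\mathcal F_{k-1}\bigr]\,d\rho(y)\,d\rho(y')\\
&=\sum_{i,j}\iint\chi_i(y)\chi_j(y')\,\Gamma_{v_i,v_j}(t\mu,t\nu)\,
d\rho(y)\,d\rho(y')+O_1(L^{-\delta}).
\end{align*}
By Lemma~\ref{lem:gff} the main term is $V(\psi)$; pairs with $t=0$ contribute
to neither expression. The martingale central limit theorem completes the
proof.
\end{proof}

\section{Extension argument}
\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal D$ be the subspace of $\mathscr H_{r,\rho}$ formed by the
functions in Proposition~\ref{prop:clt}. Their values for $x<0$ are
unrestricted. We claim that $\mathcal D$ is dense.

Suppose that $\phi\in\mathscr H_{r,\rho}$ is orthogonal to $\mathcal D$. Let
$T_y$ be the real distribution given by taking the $\|\cdot\|_r$ inner product
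with $\phi(\cdot,y)$, and extend it complex-linearly. Fix a smooth function
$\omega$ that equals $0$ on $(-\infty,-\frac12]$ and $1$ on
$[-\frac14,\infty)$. For every bounded Borel $\chi$, the space $\mathcal D$
contains
\[
\chi(y)\varphi(x)\quad\text{for }\varphi\in C_c^\infty(-\infty,0),
\qquad\text{and}\qquad
\chi(y)\,\omega(x)\,\psi_v(x,y)\quad\text{for }v\ge v_0 .
\]
Let $\varphi$ run over a countable dense set and $v$ over the rationals. Since
$\chi$ is arbitrary, for $\rho$-almost every $y$ the distribution $T_y$ is
supported in $[0,\infty)$, and its Stieltjes transform
\[
s_y(z):=T_y\Bigl(\frac{\omega(\cdot)}{\,\cdot-z}\Bigr)
\]
vanishes at $z=-\tau_v(y\mu,y\nu)$ for all rational $v\ge v_0$. The function
$s_y$ is holomorphic on $\mathbb C\setminus[-\frac12,\infty)$, and these zeros
accumulate in that domain, so $s_y=0$. Then
$P_\eta*T_y=\frac1\pi\Im s_y(\cdot+i\eta)=0$ for $\eta>0$, which forces
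$T_y=0$. Thus $\phi=0$, and the claim is proved.

Now let $\psi\in\mathscr H_{r,\rho}$ and $\tilde\psi\in\mathcal D$. By
Proposition~\ref{prop:var} and the Cauchy--Schwarz inequality,
$\E|\langle(\psi-\tilde\psi)\rho,H\rangle|\le C\|\psi-\tilde\psi\|_{r,\rho}$
for all $L$. Proposition~\ref{prop:clt} therefore gives, for $t\in\R$,
\[
\limsup_{L\to\infty}\Bigl|\E e^{it\langle\psi\rho,H\rangle}
-e^{-t^2V(\tilde\psi)/2}\Bigr|\le C|t|\,\|\psi-\tilde\psi\|_{r,\rho}.
\]
Letting $\tilde\psi\to\psi$ and using the continuity of $V$ proves the first
assertion. The second is the case $\psi=\partial_xf$ and $r=s-1$.
\end{proof}

\begin{remark}
\label{rem:growth}
We return to the second reading in Remark~\ref{rem:statement}. Suppose only
that $\|\partial_x\psi\|_{0,\rho}<\infty$ and
$\int\psi(0,y)^2\,d\rho(y)<\infty$. (Without some condition on $\psi(0,\cdot)$,
the statistic need not be defined.) Then $\langle\psi\rho,H\rangle$ still
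converges to $N(0,V(\psi))$.

Indeed, $|\psi(x,y)|\le A(y)\sqrt x$ for $x\ge1$, with $\int A^2d\rho<\infty$.
Multiply $\psi$ by a smooth compactly supported cutoff in $x$, with values in
$[0,1]$ and equal to $1$ on $[0,b]$. The product lies in $\mathscr H_{1,\rho}$,
and for large $b$ it has the same $V$. The mean absolute change in the
statistic is at most
$Cb^{-1/2}\sup_{y\in\supp\rho}\E\sum_{\lambda\ge b}\lambda^2$, where $\lambda$
runs over the eigenvalues of $W(y)$. It suffices to bound this supremum
uniformly in $L$ and in large $b$.

Lata\l a's theorem \cite{Latala} gives
$\E\|B_{m,n}\|_{\mathrm{op}}\le C(\sqrt m+\sqrt n)$ for independent centered
entries with bounded fourth moments. So for some $b_0$,
$\|W(y)\|_{\mathrm{op}}\le b_0$ with probability at least $\frac12$. Take a
smooth $f\ge0$ with $f=0$ on $[0,b_0]$ and $f(x)=x$ for $x\ge2b_0$. Since
$\Var\tr W_{m,n}=2mn/L^2$, Proposition~\ref{prop:var} shows that $\tr f(W(y))$
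has bounded variance. It vanishes with probability at least $\frac12$, so its
mean is bounded too. Hence
$\E\sum_{\lambda\ge2b_0}\lambda^2\le\E(\tr f(W(y)))^2\le C$.
\end{remark}

\end{document}
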